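\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\ep{\varepsilon}
\def\uep{u^{\ep}}
\def\L{\mathcal{L}}
\def\one{\mathbf{1}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Free boundary regularity in a singular perturbation problem]
{A short proof of free boundary regularity for a singular perturbation
problem under Lieberman's growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a limit, as $\ep\to0$, of nonnegative solutions of
$$
\operatorname{div}\Big(\frac{g(|\nabla\uep|)}{|\nabla\uep|}\nabla\uep\Big)
=\frac1\ep\,\beta\Big(\frac{\uep}{\ep}\Big),
$$
where $g$ satisfies Lieberman's condition. Mart\'{\i}nez and Wolanski proved
that, for uniformly nondegenerate $u$ and under an additional hypothesis on
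$g'$, the reduced free boundary is a $C^{1,\alpha}$ surface. We give a short
proof that does not rely on any regularity theory for free boundaries. It is
based on a Caccioppoli inequality, valid up to the free boundary, which follows
from the domain variation identity. The additional hypothesis on $g'$ is not
needed, and nondegeneracy is used only at the point under consideration.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a domain. This paper concerns the limit as
$\ep\to0$ of the problem
\begin{equation}\label{Pep}\tag{$P_\ep$}
\L\uep=\beta_\ep(\uep),\qquad \uep\ge0\quad\mbox{in }\Omega,
\end{equation}
where $\L v=\operatorname{div}A(\nabla v)$ and $A(p)=g(|p|)\,p/|p|$. Solutions
belong to $W^{1,G}(\Omega)\cap L^\infty(\Omega)$, with $G(t)=\int_0^tg$, and
satisfy the equation in the sense of distributions. The reaction term is
$\beta_\ep(s)=\ep^{-1}\beta(s/\ep)$, where $\beta$ is Lipschitz, is positive on
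$(0,1)$ and vanishes elsewhere. Its integral is denoted by $M$.

A limit $u$ of solutions is expected to solve
\begin{equation}\label{bernoulli}
\L u=0\quad\mbox{in }\{u>0\},\qquad
|\nabla u|=\lambda^*\quad\mbox{on }\Omega\cap\partial\{u>0\},
\end{equation}
with $\lambda^*=\Phi^{-1}(M)$ and $\Phi(t)=tg(t)-G(t)$. The question we address
is the smoothness of the free boundary $\Omega\cap\partial\{u>0\}$.

\medskip

For $\L=\Delta$, this is the high activation energy limit in a model of premixed
flames. Its rigorous study goes back to Berestycki, Caffarelli and Nirenberg
\cite{BCN}; see also \cite{CLW}. Weiss \cite{W} and Kriventsov and Weiss
\cite{KW} described the limiting free boundary for the Laplacian without
assuming nondegeneracy, by means of monotonicity formulas. Danielli, Petrosyan
and Shahgholian \cite{DPS} treated the passage to the limit for the
$p$--Laplacian.

Mart\'{\i}nez and Wolanski \cite{MW2} considered functions
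$g\in C([0,\infty))\cap C^1((0,\infty))$, positive on $(0,\infty)$, that satisfy
the condition of Lieberman \cite{Li},
\begin{equation}\label{cond}
0<\delta\le\frac{tg'(t)}{g(t)}\le g_0\qquad\mbox{for }t>0.
\end{equation}
Their main result \cite[Theorem 1.3]{MW2} states that the free boundary is a
$C^{1,\alpha}$ surface near every point $x_0$ where it has a normal in the
measure theoretic sense. They make two further assumptions. One is uniform
nondegeneracy: $\int_{B_r(x)}u\ge cr^{N+1}$ for small $r$ and all free boundary
points $x$ near $x_0$. The other is that, for some $\eta_0>0$,
\begin{equation}\label{extra}
g'(t)\le s^2g'(ts)\qquad\mbox{for }1\le s\le1+\eta_0,\quad
0<t\le\Phi^{-1}(g_0M/\delta).
\end{equation}
This does not follow from \eqref{cond}, as the example $g(0)=0$,
$g'(t)=2+\sin(5\log t)$ shows.

The proof in \cite{MW2} has two parts. The first shows that $u$ is a weak
solution of \eqref{bernoulli}. It requires a sharp bound for $|\nabla u|$ at all
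free boundary points, which is obtained by studying two-plane limits with the
help of minimal solutions, one-dimensional barriers and a sliding argument. The
second part is the theorem of \cite{MW1} on flat free boundaries, an extension
of the theory of Alt and Caffarelli \cite{AC}. The usual substitute for that
theory today is the method of De Silva \cite{DS}, which has been carried out for
several quasilinear operators (see for instance \cite{FL,DNY}). To follow it one
has to verify the free boundary condition in the viscosity sense, prove a
partial Harnack inequality with barriers, and pass to the limit in the viscosity
formulation.

\medskip

The proof given here takes neither route. We never establish the boundary
condition in \eqref{bernoulli} at general free boundary points, in the weak or in
the viscosity sense. We work instead with two integral relations that $u$
inherits directly from \eqref{Pep}.

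We start from the gradient bound of \cite[Theorem 1.1]{MW2}, whose proof we
include.

\begin{teo}\label{teolip}
Let $g$ satisfy \eqref{cond}. Let $\uep$ solve \eqref{Pep} in $B_{3R}$, with
$\ep\le R$ and $\uep\le KR$. Then $|\nabla\uep|\le L$ in $B_R$, where $L$
depends only on $N$, $\delta$, $g_0$, $g(1)$, $\|\beta\|_\infty$ and $K$.
\end{teo}

The main result is the following.

\begin{teo}\label{teomain}
Let $g$ satisfy \eqref{cond}. Let $u^{\ep_j}$ solve $(P_{\ep_j})$ in $\Omega$,
with $\ep_j\to0$ and $u^{\ep_j}\to u$ locally uniformly. Let
$x_0\in\Omega\cap\partial\{u>0\}$ and let $\nu$ be a unit vector. Assume that
\begin{gather}
\big|\{x\in B_r(x_0): u(x)>0,\ (x-x_0)\cdot\nu<0\}\big|=o(r^N)
\quad\mbox{as }r\to0,\label{H1}\\
\limsup_{x\to x_0}\frac{u(x)}{|x-x_0|}>0.\label{H2}
\end{gather}
Then
$$
u(x)=\Phi^{-1}(M)\,\big((x-x_0)\cdot\nu\big)^++o(|x-x_0|),
$$
and for every $\alpha\in(0,1)$ there is $r>0$ for which
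$B_r(x_0)\cap\partial\{u>0\}$ is a $C^{1,\alpha}$ surface.
\end{teo}

Condition \eqref{H1} is one half of the statement that $\nu$ is the inward normal
in the measure theoretic sense, and \eqref{H2} follows from nondegeneracy at
$x_0$ alone. Hence Theorem \ref{teomain} contains Theorems 1.2 and 1.3 of
\cite{MW2}, without assumption \eqref{extra}.

\medskip

The new ingredient is Lemma \ref{cacc}. It says that, in balls centered on the
free boundary, and for every affine function $\ell$ with
$|\nabla\ell|=\lambda^*$,
\begin{equation}\label{caccintro}
\int_{P\cap B_r}|\nabla u-\nabla\ell|^2\,dx\le
\frac C{r^2}\int_{P\cap B_{2r}}(u-\ell)^2\,dx .
\end{equation}
Here $P\supset\{u>0\}$ is a set produced by the passage to the limit. The
inequality needs no flatness assumption and is proved with three test functions.
Once it is known, the domain variation identity linearizes to the weak form of a
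Neumann problem with constant coefficients, and regularity follows by iteration.

The other ideas have earlier sources. The scheme (Caccioppoli inequality, linear
approximation, decay of an excess) is that of De Giorgi and Allard for minimal
surfaces \cite{All}, and Lemma \ref{sob} plays the role of the Michael--Simon
inequality. K. Wang \cite{Wa1,Wa2} used this scheme, including the linearization
of the domain variation identity, for a phase separation system and for the
Allen--Cahn equation. His work is the closest in method that we know. We also
recall that a variational linearization for Bernoulli problems was proposed by
Andersson, Shahgholian and Weiss, in a manuscript that we have not been able to
consult. The use of pairs $(u,\chi)$ with $\chi\in BV$ comes from \cite{W,KW}.
The proof of Theorem \ref{teolip} and the computation of the slope in Section 5
are condensed versions of arguments in \cite{BCN,CLW,DPS,MW2}.

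The only results used without proof are Lieberman's interior estimates, stated in
Section 2, and textbook facts on Sobolev and $BV$ functions \cite{EG} and on
elliptic equations with constant coefficients.

\subsection*{Outline of the paper}
Section 3 contains the proof of Theorem \ref{teolip}. In Section 4 we derive the
two integral relations and show that they are stable under limits. In Section 5
we find one blow-up at $x_0$ that is a half-plane solution. In Section 6 we prove
\eqref{caccintro} and complete the proof of Theorem \ref{teomain}. Two short
appendices contain elementary inequalities for $G$ and a Hopf lemma.

\section{Notation}

We assume $N\ge2$; the case $N=1$ follows by adding a dummy variable. We write
$x=(x',x_N)$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_N>0\}$. The indicator function
of a set $P$ is $\one_P$, and $W^{1,G}$ is the Orlicz--Sobolev space associated
with $G$. A \emph{test function} is a Lipschitz function with compact support.

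The field $A$, with $A(0)=0$, is the gradient of the strictly convex function
$G(|p|)$. It is odd, continuous and strictly monotone. For $p\ne0$ the symmetric
matrix $DA(p)$ has eigenvalue $g'(|p|)$ in the direction of $p$ and eigenvalue
$g(|p|)/|p|$ on $p^\perp$. Since $\Phi'(t)=tg'(t)\ge\delta g(t)$, the function
$\Phi$ is an increasing bijection of $[0,\infty)$.

We use the following results of \cite{Li}. Let
$v\in W^{1,G}(B_1)\cap L^\infty(B_1)$ be a nonnegative weak solution of $\L v=f$
in $B_1$, with $|f|\le\Lambda$.
\begin{enumerate}
\item[(L1)] $\sup_{B_{1/2}}v\le C\inf_{B_{1/2}}v+C'$, where $C$ and $C'$ depend
only on $N,\delta,g_0,g(1),\Lambda$, and $C'=0$ if $f=0$.
\item[(L2)] $v\in C^1(B_1)$, and $|\nabla v(0)|$ is bounded in terms of the same
quantities and an upper bound for $\sup_{B_{1/2}}v$.
\end{enumerate}

\section{The uniform gradient bound}

\begin{proof}[Proof of Theorem \ref{teolip}]
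The function $\uep(Rx)/R$ solves $(P_{\ep/R})$, so we may take $R=1$. By (L2),
$\uep\in C^1(B_3)$.

Suppose first that $y\in B_2$ and $\uep(y)\le\ep$. The function
$v(z)=\uep(y+\ep z)/\ep$ satisfies $\L v=\beta(v)$ in $B_1$ and $v(0)\le1$. By
(L1) and (L2), $|\nabla\uep(y)|=|\nabla v(0)|\le C_1$.

Now let $x\in B_1$ with $\uep(x)>\ep$. Put
$$
d=\min\big\{1,\operatorname{dist}(x,\{\uep\le\ep\})\big\},\qquad
v(z)=\frac{\uep(x+dz)-\ep}{d}.
$$
Then $v>0$ and $\L v=0$ in $B_1$, and $\nabla v(0)=\nabla\uep(x)$. By (L1) and
(L2) it is enough to bound $v(0)$. If $d=1$, then $v(0)\le K$. If $d<1$, then $v$
vanishes at some $z_0\in\partial B_1$, and $|\nabla v(z_0)|\le C_1$ by the first
case. On the other hand, (L1) and Lemma \ref{hopf} give
$v(z)\ge c\,v(0)(1-|z|)$ in $B_1$. Hence $v(0)\le C_1/c$.
\end{proof}

\section{Passing to the limit}

Replace $\uep$, $g(t)$ and $\ep$ by $\uep/\lambda^*$, $\lambda^*g(\lambda^*t)$
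and $\ep/\lambda^*$. This preserves \eqref{Pep} and \eqref{cond}, and it changes
$\Phi(t)$ into $\Phi(\lambda^*t)$. So from now on we assume
\begin{equation}\label{normal}
\lambda^*=1,\qquad\mbox{that is,}\qquad M=g(1)-G(1).
\end{equation}
We fix $L\ge1$. Unless otherwise stated, the positive constants $c,C$ depend only
on $N$, $g$ and $L$. The letter $D$ denotes a ball or $\R^N$.

\begin{defi}\label{pair}
Let $u\ge0$ be Lipschitz in $D$ with $|\nabla u|\le L$, and let
$\chi\in BV_{loc}(D)$ with $0\le\chi\le M$. We call $(u,\chi)$ a
\emph{stationary pair} if, for all unit vectors $e$ and all test functions
$\psi$,
\begin{gather}
\int\big(G(|\nabla u|)+\chi\big)\,\partial_e\psi\,dx
=\int\partial_eu\;A(\nabla u)\cdot\nabla\psi\,dx,\label{S1}\\
\int\psi\,d|\nabla\chi|\le-L\int A(\nabla u)\cdot\nabla\psi\,dx
\qquad\mbox{if }\psi\ge0.\label{S2}
\end{gather}
We call it a \emph{sharp pair} if, in addition, $\L u=0$ in $\{u>0\}$ and
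$\chi=M\one_P$ a.e.\ for some set $P\supset\{u>0\}$.
\end{defi}

By \eqref{S2}, $\L u$ is a nonnegative Radon measure. Both classes are invariant
under rotations and under the rescaling
$(u,\chi)\mapsto(u(y+r\,\cdot)/r,\ \chi(y+r\,\cdot))$.

\begin{lema}\label{epspair}
Let $\uep$ solve \eqref{Pep} in $D$ with $|\nabla\uep|\le L$, and let
$\chi^\ep=\int_0^{\uep/\ep}\beta(s)\,ds$. Then $(\uep,\chi^\ep)$ is a stationary
pair.
\end{lema}

\begin{proof}
Write $v=\uep$. Since $\nabla\chi^\ep=\beta_\ep(v)\nabla v$, we have
$|\nabla\chi^\ep|\le L\beta_\ep(v)=L\,\L v$, which is \eqref{S2}.

Identity \eqref{S1} is the usual domain variation formula (see \cite{DMS} for
general $C^1$ solutions). It suffices to prove it for $\psi\ge0$. Let
$v_h=v(\cdot+he)$. By convexity,
$G(|\nabla v_h|)-G(|\nabla v|)\ge A(\nabla v)\cdot\nabla(v_h-v)$. We multiply by
$\psi$, integrate, and use the equation with the test function $\psi(v_h-v)$.
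This gives
$$
\int G(|\nabla v|)\big(\psi(x-he)-\psi(x)\big)\,dx\ge
-\int(v_h-v)\big(\beta_\ep(v)\psi+A(\nabla v)\cdot\nabla\psi\big)\,dx.
$$
Dividing by $h$ and letting $h\to0$ from both sides, we obtain
$$
\int G(|\nabla v|)\,\partial_e\psi\,dx=
\int\big(\psi\,\partial_e\chi^\ep+\partial_ev\,A(\nabla v)\cdot\nabla\psi\big)\,dx.
$$
An integration by parts yields \eqref{S1}.
\end{proof}

\begin{prop}\label{compact}
Let $(u_k,\chi_k)$ be stationary pairs in $D$ with $u_k\to u$ locally uniformly.
Along a subsequence, $\nabla u_k\to\nabla u$ and $\chi_k\to\chi$ a.e., and
$(u,\chi)$ is a stationary pair. It is sharp in each of the following cases:
\begin{enumerate}
\item every $(u_k,\chi_k)$ is sharp;
\item $(u_k,\chi_k)=(u^{\ep_k},\chi^{\ep_k})$ as in Lemma \ref{epspair}, with
$\ep_k\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu_k=\L u_k$ and let $\psi\ge0$ be a test function. Then
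$\int\psi\,d\mu_k\le g(L)\int|\nabla\psi|\,dx$. By \eqref{S2}, $\chi_k$ is
bounded in $BV_{loc}(D)$, so a subsequence converges a.e. Next, as in \cite{BM},
\begin{multline*}
\int\psi\,\big(A(\nabla u_k)-A(\nabla u)\big)\cdot\nabla(u_k-u)\,dx
=-\int\psi\,(u_k-u)\,d\mu_k\\
-\int(u_k-u)A(\nabla u_k)\cdot\nabla\psi\,dx
-\int\psi\,A(\nabla u)\cdot\nabla(u_k-u)\,dx .
\end{multline*}
The right hand side tends to zero, because $u_k\to u$ locally uniformly and
$\nabla u_k\rightharpoonup\nabla u$ weakly-$*$ in $L^\infty$. Since $A$ is
continuous and strictly monotone and the gradients are bounded,
$\nabla u_k\to\nabla u$ a.e.\ along a subsequence. Now \eqref{S1} and \eqref{S2}
pass to the limit, by dominated convergence and the lower semicontinuity of the
total variation.

In cases (1) and (2), on any open set $V\subset\subset\{u>0\}$ we have
$\chi_k=M$ and $\L u_k=0$ for large $k$. Hence $\chi=M$ and $\L u=0$ in
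$\{u>0\}$. It remains to see that $\chi\in\{0,M\}$ a.e., which is clear in case
(1). In case (2), $\beta(u_k/\ep_k)=\ep_k\mu_k\to0$ in $L^1_{loc}$, and so a.e.\
along a subsequence. But at a point where $\chi_k\to\chi\in(0,M)$, the quotient
$u_k/\ep_k$ converges to a number in $(0,1)$, where $\beta$ is positive. So these
points form a null set.
\end{proof}

\section{Blow-up of limit solutions}

We need only one sequence of scales along which $u$ looks like a half-plane
solution. We find it by choosing, among all blow-ups, the steepest one.

\begin{teo}\label{teoblow}
Let $(u,\chi)$ be a sharp pair in $B_R$ with $u(0)=0$. Assume \eqref{H1} and
\eqref{H2} with $x_0=0$ and $\nu=e_N$. Then there are $r_k\to0$ such that
$u(r_kx)/r_k\to x_N^+$ locally uniformly and $\chi(r_kx)\to M\one_{\{x_N>0\}}$
a.e.\ in $\R^N$.
\end{teo}

\begin{proof}
Let $\mathcal T$ be the set of all locally uniform limits of $u(rx)/r$ along
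sequences $r\to0$. It is compact for locally uniform convergence and invariant
under $U\mapsto U(s\,\cdot)/s$, $s>0$. Every $U\in\mathcal T$ satisfies
$\L U\ge0$, by Proposition \ref{compact}. By \eqref{H1} it vanishes in
$\{x_N\le0\}$, so $U\le Lx_N^+$. By \eqref{H2}, $\mathcal T\ne\{0\}$. Therefore
$$
a:=\sup\big\{U(x)/x_N:\ U\in\mathcal T,\ x_N>0\big\}\in(0,L].
$$

\smallskip\noindent
{\bf Step 1.} We show that $ax_N^+\in\mathcal T$.

Choose $U_k\in\mathcal T$ and $y_k=(y_k',t_k)$, $t_k>0$, with $U_k(y_k)/t_k\to a$.
By scale invariance we may assume $y_k\to0$, and by compactness
$U_k\to U\in\mathcal T$.

Suppose that $U(e_N)<a$, and let $z_k=(y_k',1)$. Then there are $m>0$ and
$\rho\in(0,1)$ such that $ax_N-U_k\ge m$ in $B_\rho(z_k)$ for large $k$. We apply
Lemma \ref{hopf} in $B_1(z_k)$ to $v=-U_k$ and $\ell=-ax_N$. It gives
$at_k-U_k(y_k)\ge\rho^qm\,t_k$, which contradicts the choice of $y_k$.

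So the set $Z=\{x: x_N>0,\ U(x)=ax_N\}$ contains $e_N$. It is relatively closed in
$\{x_N>0\}$, and it is also open. Indeed, let $x\in Z$ and $|z-x|<x_N/2$. Then
$x\in B_{z_N}(z)$, and if $z\notin Z$, Lemma \ref{hopf} in this ball would give
$U(x)<ax_N$. Hence $U=ax_N^+$.

\smallskip\noindent
{\bf Step 2.} We show that $a=1$.

By Step 1 and Proposition \ref{compact}, a sequence of rescalings of $(u,\chi)$
converges to a sharp pair $(ax_N^+,\chi_0)$ in $\R^N$. In $\{x_N>0\}$ we have
$\chi_0=M$. In $\{x_N<0\}$, \eqref{S1} says that $\nabla\chi_0=0$, so $\chi_0$ is
a constant $M_0\in\{0,M\}$ there. With $e=e_N$, \eqref{S1} now reads
$$
\big(M-\Phi(a)\big)\int_{\{x_N>0\}}\partial_N\psi\,dx
+M_0\int_{\{x_N<0\}}\partial_N\psi\,dx=0 .
$$
Thus $\Phi(a)=M-M_0$. Since $a>0$, this forces $M_0=0$ and $a=1$.
\end{proof}

\section{Regularity of the free boundary}

In this section $(u,\chi)$ is a sharp pair in $D$, $\chi=M\one_P$, and
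$\Gamma=D\cap\partial\{u>0\}$. We remove from $P$ the null set of points that
have a neighborhood meeting $P$ in measure zero. Then we still have
$\{u>0\}\subset P$, so $\Gamma\subset\overline P$, and every ball centered in
$\overline P$ meets $P$ in positive measure.

Let $\mathcal A$ be the set of affine functions $\ell$ with $|\nabla\ell|=1$. For
$y\in\Gamma$ and $B_{2r}(y)\subset D$ we define the \emph{excess}
$$
E(y,r)=\min_{\ell\in\mathcal A}\ \frac1{r^{N+2}}\int_{P\cap B_{2r}(y)}(u-\ell)^2\,dx,
$$
and we denote by $e(y,r)$ the gradient of a minimizing $\ell$. The excess is
invariant under rescaling of the pair. Our aim is the following theorem.

\begin{teo}\label{teoreg}
For every $\alpha\in(0,1)$ there is $\bar\eta=\bar\eta(N,g,L,\alpha)>0$ with the
following property. Let $(u,\chi)$ be a sharp pair in $B_4$ with $0\in\Gamma$ and
$E(0,2)\le\bar\eta$. Then $u(x)=(x\cdot\nu_0)^++o(|x|)$ for some unit vector
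$\nu_0$, and near the origin $\Gamma$ is a $C^{1,\alpha}$ graph in the direction
$\nu_0$.
\end{teo}

We need three lemmas. The first one is the Caccioppoli inequality.

\begin{lema}\label{cacc}
If $y\in\Gamma$, $B_{2r}(y)\subset D$ and $\ell\in\mathcal A$, then
$$
\int_{P\cap B_r(y)}|\nabla u-\nabla\ell|^2\,dx\le
\frac C{r^2}\int_{P\cap B_{2r}(y)}(u-\ell)^2\,dx.
$$
\end{lema}

\begin{proof}
We may take $y=0$ and $r=1$, so that $0\le u\le2L$ in $B_2$. Put $e=\nabla\ell$,
$w=u-\ell$ and
$$
X=A(\nabla u)-A(e),\qquad
Y=\partial_eu\,A(\nabla u)-\big(G(|\nabla u|)+M\big)e .
$$
For every test function $\psi$ we have
\begin{gather}
\int_PY\cdot\nabla\psi\,dx=0,\label{I}\\
\int_PX\cdot\nabla(u\psi)\,dx=0.\label{II}
\end{gather}
Indeed, $u$, $\nabla u$ and $\chi$ vanish a.e.\ outside $P$. So \eqref{I} is just
\eqref{S1}, and the integral in \eqref{II} may be taken over $D$. It then equals
$-\int u\psi\,d(\L u)$, which is zero because the measure $\L u$ is carried by
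$\{u=0\}$. Moreover, Lemma \ref{alg} gives
\begin{gather*}
|X|+|Y|\le C|\nabla w|,\qquad |Y-X|\le C|\nabla w|^2,\\
X\cdot\nabla w\ge c|\nabla w|^2,\qquad X\cdot\nabla u-Y\cdot e\ge c|\nabla w|^2 .
\end{gather*}

Fix $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. Take
$\psi=\zeta^4$ in \eqref{II} and $\psi=\ell\zeta^4$ in \eqref{I}, and subtract.
Since $\ell=u-w$, we get
$$
\int_P\zeta^4\,(X\cdot\nabla u-Y\cdot e)\,dx
=\int_P\big(u(Y-X)-wY\big)\cdot\nabla(\zeta^4)\,dx .
$$
Hence
$$
\int_P\zeta^4|\nabla w|^2\,dx\le
C\int_Pu\zeta^3|\nabla w|^2\,dx+C\int_P\zeta^3|w||\nabla w|\,dx .
$$
To estimate the first term on the right, take $\psi=w\zeta^3$ in \eqref{II}:
$$
c\int_Pu\zeta^3|\nabla w|^2\,dx\le\int_Pu\zeta^3X\cdot\nabla w\,dx
=-\int_PwX\cdot\nabla(u\zeta^3)\,dx\le C\int_P\zeta^2|w||\nabla w|\,dx .
$$
So $\int_P\zeta^4|\nabla w|^2\le C\int_P\zeta^2|w||\nabla w|$, and the
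Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The second lemma is a Sobolev inequality on $P$. The function $f$ need not vanish
on $\partial P$.

\begin{lema}\label{sob}
For every test function $f\ge0$ in $D$,
\begin{equation}\label{sobolev}
\Big(\int_Pf^{\frac N{N-1}}\,dx\Big)^{\frac{N-1}N}\le C\int_P|\nabla f|\,dx .
\end{equation}
Moreover,
\begin{equation}\label{density}
|P\cap B_r(x)|\ge cr^N\qquad\mbox{if }x\in\overline P\mbox{ and }B_r(x)\subset D.
\end{equation}
\end{lema}

\begin{proof}
We have $|A(\nabla u)|\le g(L)\one_P$ a.e. So, by \eqref{S2}, the total variation
of $f\chi$ is at most
$$
\int\chi|\nabla f|\,dx+\int f\,d|\nabla\chi|\le\big(M+Lg(L)\big)\int_P|\nabla f|\,dx .
$$
The Sobolev inequality in $BV(\R^N)$ gives \eqref{sobolev}.

The function $m(s)=|P\cap B_s(x)|$ is positive and locally Lipschitz on $(0,r]$.
Apply \eqref{sobolev} with $f=1$ in $B_s(x)$, $f=0$ outside $B_{s+h}(x)$ and
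$|\nabla f|\le1/h$. As $h\to0$ we obtain $m^{1-1/N}\le Cm'$ a.e. Thus
$(m^{1/N})'\ge c$, and \eqref{density} follows.
\end{proof}

The third lemma turns the excess into a pointwise bound.

\begin{lema}\label{flat}
Let $y\in\Gamma$, $B_{2r}(y)\subset D$ and $e=e(y,r)$. Let
$\tau=CE(y,r)^{1/(N+2)}$, with $C$ large enough. Then, for $x\in B_r(y)$,
\begin{enumerate}
\item $|u(x)-(x-y)\cdot e|\le\tau r$ if $x\in\overline P$;
\item $u(x)>0$ if $(x-y)\cdot e>\tau r$.
\end{enumerate}
In particular, $(x-y)\cdot e\ge-\tau r$ in $\overline P\cap B_r(y)$.
\end{lema}

\begin{proof}
Take $y=0$, $r=1$, and put $s=E(0,1)^{1/(N+2)}$. Both assertions are trivial if
$\tau\ge L+1$, so we may assume that $s$ is small. Let $\ell$ be the minimizing
function and $w=u-\ell$. This function is $(L+1)$--Lipschitz. By \eqref{density},
for $x\in\overline P\cap B_1$ and $s<t\le1$,
$$
|w(x)|\le(L+1)t+\inf_{P\cap B_t(x)}|w|
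\le(L+1)t+\Big(\frac{s^{N+2}}{ct^N}\Big)^{1/2}\le Ct .
$$
Letting $t\to s$ we get $|w|\le Cs$ in $\overline P\cap B_1$. Since
$u(x)-x\cdot e=w(x)-w(0)$, (1) follows.

By (1), the open set $\{u>0\}$ and the closed set $\overline P$ have the same
intersection with the connected set $B_1\cap\{x\cdot e>\tau\}$. If this
intersection were empty, $P\cap B_1$ would lie in $\{|x\cdot e|\le\tau\}$, which
contradicts \eqref{density} for small $s$. This proves (2).
\end{proof}

We can now prove that the excess decays.

\begin{prop}\label{decay}
For every $\alpha\in(0,1)$ there are $\theta,\eta\in(0,1/4)$, depending only on
$N,g,L,\alpha$, such that for $y\in\Gamma$ and $B_{2r}(y)\subset D$,
$$
E(y,r)\le\eta\quad\Longrightarrow\quad E(y,\theta r)\le\theta^{2\alpha}E(y,r).
$$
\end{prop}

\begin{proof}
The number $\theta$ is fixed at the end of the proof. If no $\eta$ works, we find
after rescaling sharp pairs $(u_k,M\one_{P_k})$ in $B_2$, with $0\in\Gamma_k$,
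such that
\begin{equation}\label{contra}
\sigma_k^2:=E_k(0,1)\to0,\qquad E_k(0,\theta)>\theta^{2\alpha}\sigma_k^2 .
\end{equation}
Here $\sigma_k>0$, because $E_k(0,\theta)\le\theta^{-N-2}\sigma_k^2$. After a
rotation, the minimizing function for $E_k(0,1)$ is $x_N+b_k$ with $b_k\in\R$.
Let
$$
v_k=\frac{u_k-x_N-b_k}{\sigma_k}.
$$

\smallskip\noindent
{\bf Step 1.} Compactness.

We use Lemma \ref{cacc}, and then \eqref{sobolev} with $f=\zeta v_k^2$, where
$\zeta\in C_0^\infty(B_1)$ is a cutoff function equal to $1$ in $B_{1/2}$. This
gives
\begin{equation}\label{bounds}
\int_{P_k\cap B_1}\big(v_k^2+|\nabla v_k|^2\big)\,dx\le C,\qquad
\int_{P_k\cap B_{1/2}}|v_k|^{\frac{2N}{N-1}}\,dx\le C .
\end{equation}
Fix $t\in(0,1)$. By Lemma \ref{flat}, for large $k$ the set $P_k\cap B_1$ is the
union of $K_t=B_1\cap\{x_N>t\}$ and a set $S_{k,t}\subset\{|x_N|\le t\}$. By
\eqref{bounds} and H\"older's inequality,
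\begin{equation}\label{strip}
\int_{S_{k,t}}|\nabla v_k|\,dx\le Ct^{1/2},\qquad
\int_{S_{k,t}\cap B_{1/2}}v_k^2\,dx\le Ct^{1/N}.
\end{equation}
Also by \eqref{bounds}, a diagonal subsequence of $v_k$ converges weakly in
$W^{1,2}(K_t)$ and strongly in $L^2(K_t)$ for every $t$. The limit $v$ satisfies
$\|v\|_{W^{1,2}(B_1^+)}\le C$.

\smallskip\noindent
{\bf Step 2.} The limit solves a Neumann problem.

Let $H=DA(e_N)=\operatorname{diag}(g(1),\dots,g(1),g'(1))$ and
$\psi\in C_0^\infty(B_1)$. We divide \eqref{I}, written for $u_k$ and $e=e_N$, by
$\sigma_k$. By Lemma \ref{alg}(3) and \eqref{bounds}, for every $\kappa>0$,
$$
\Big|\int_{P_k}H\nabla v_k\cdot\nabla\psi\,dx\Big|
\le C\|\nabla\psi\|_\infty(\kappa+C_\kappa\sigma_k).
$$
So the left hand side tends to zero. We split the integral between $K_t$ and
$S_{k,t}$, let $k\to\infty$, and then let $t\to0$ using \eqref{strip}. We obtain
$$
\int_{B_1^+}H\nabla v\cdot\nabla\psi\,dx=0\qquad\mbox{for all }\psi\in C_0^\infty(B_1).
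$$
Since $H$ is diagonal, the even extension of $v$ across $\{x_N=0\}$ is a weak
solution of $\operatorname{div}(H\nabla v)=0$ in $B_1$. Therefore it is smooth,
the vector $\xi=\nabla v(0)$ is orthogonal to $e_N$, and
\begin{equation}\label{taylor}
|v(x)-v(0)-\xi\cdot x|\le C|x|^2\qquad\mbox{in }B_{1/2}.
\end{equation}

\smallskip\noindent
{\bf Step 3.} Conclusion.

Define $\ell_k\in\mathcal A$ by
$$
\ell_k(x)=b_k+\sigma_kv(0)+\frac{e_N+\sigma_k\xi}{|e_N+\sigma_k\xi|}\cdot x .
$$
As $\xi\perp e_N$, we have $|e_N+\sigma_k\xi|=1+O(\sigma_k^2)$. Hence
$(u_k-\ell_k)/\sigma_k=v_k-v(0)-\xi\cdot x+O(\sigma_k)$ uniformly in $B_1$. We
use $\ell_k$ in the definition of $E_k(0,\theta)$ and split the integral as in
Step 2. By \eqref{strip} and \eqref{taylor},
$$
\limsup_{k\to\infty}\frac{E_k(0,\theta)}{\sigma_k^2}\le
\frac1{\theta^{N+2}}\int_{B_{2\theta}^+}\big(v-v(0)-\xi\cdot x\big)^2\,dx
\le C_*\theta^2,
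$$
where $C_*$ depends only on $N,g,L$. If $\theta$ is chosen so that
$C_*\theta^2<\theta^{2\alpha}$, this contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoreg}]
In this proof the constants also depend on $\alpha$. Take
$\bar\eta=2^{-N-2}\eta$. For $y\in\Gamma\cap B_1$ we have
$E(y,1)\le2^{N+2}E(0,2)\le\eta$. By Proposition \ref{decay},
$E(y,\theta^n)\le\theta^{2\alpha n}\eta$ for all $n\ge0$, and therefore
$$
E(y,r)\le Cr^{2\alpha}\qquad\mbox{for }0<r\le1 .
$$
Let $y,z\in\Gamma\cap B_1$ and $B_s(z)\subset B_r(y)$, with $r/2\le s\le r\le1$.
By \eqref{density} and Lemma \ref{cacc},
\begin{align*}
cs^N|e(y,r)-e(z,s)|^2
&\le2\int_{P\cap B_r(y)}|\nabla u-e(y,r)|^2\,dx\\
&\quad+2\int_{P\cap B_s(z)}|\nabla u-e(z,s)|^2\,dx\le Cr^{N+2\alpha}.
\end{align*}
Taking $z=y$ and summing over dyadic scales, we see that $e(y,r)$ tends to a unit
vector $\nu(y)$ as $r\to0$, with $|e(y,r)-\nu(y)|\le Cr^\alpha$. Taking then
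$s=|y-z|$ and $r=2s$, we get
\begin{equation}\label{holder}
|\nu(y)-\nu(z)|\le C|y-z|^\alpha\qquad\mbox{for }y,z\in\Gamma\cap B_{1/4}.
\end{equation}
Let $\gamma=2\alpha/(N+2)$, $y\in\Gamma\cap B_{1/4}$ and $x\in B_{1/4}$. Lemma
\ref{flat} with $r=2|x-y|$ gives
\begin{align}
|u(x)-(x-y)\cdot\nu(y)|\le C|x-y|^{1+\gamma}&\quad\mbox{if }x\in\overline P,\label{Fa}\\
u(x)>0&\quad\mbox{if }(x-y)\cdot\nu(y)>C|x-y|^{1+\gamma}.\label{Fb}
\end{align}
Put $\nu_0=\nu(0)$. Using \eqref{Fa} where $u>0$ and \eqref{Fb} where $u=0$, we
find $|u(x)-(x\cdot\nu_0)^+|\le C|x|^{1+\gamma}$.

Finally, rotate so that $\nu_0=e_N$, and let
$\mathcal C=\{|x'|<\rho,\ |x_N|<\rho\}$ with $\rho$ small. By \eqref{Fb}, $u>0$ on
the top of $\mathcal C$. By \eqref{Fa}, the bottom of $\mathcal C$ does not meet
$\overline P$. So every vertical segment of $\mathcal C$ meets $\Gamma$. For
$y,z\in\Gamma\cap\mathcal C$, \eqref{Fa} gives
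\begin{equation}\label{tangent}
|(z-y)\cdot\nu(y)|\le C|z-y|^{1+\gamma}.
\end{equation}
Since $|\nu(y)-e_N|\le C\rho^\alpha$, this implies $|z_N-y_N|\le|z'-y'|$ for small
$\rho$. Hence $\Gamma\cap\mathcal C$ is the graph of a Lipschitz function $f$ on
$\{|x'|<\rho\}$. By \eqref{tangent}, $f$ is differentiable at every point, with
$\nabla f(y')=-\nu'(y)/\nu_N(y)$, where $y=(y',f(y'))$ and $\nu=(\nu',\nu_N)$. By
\eqref{holder}, $f\in C^{1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teomain}]
We may assume \eqref{normal}, $x_0=0$ and $\nu=e_N$. Take
$B_{3R}\subset\subset\Omega$. The functions $u^{\ep_j}$ are uniformly bounded in
this ball. By Theorem \ref{teolip} there is $L\ge1$ such that
$|\nabla u^{\ep_j}|\le L$ in $B_R$ for large $j$. By Lemma \ref{epspair} and
Proposition \ref{compact}, there is $\chi$ such that $(u,\chi)$ is a sharp pair in
$B_R$.

Let $(u_k,\chi_k)$ be the rescalings given by Theorem \ref{teoblow}. Their excess
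satisfies
$$
E_k(0,2)\le\frac1M\int_{B_4}\chi_k\,(u_k-x_N)^2\,dx\longrightarrow0 .
$$
So Theorem \ref{teoreg} applies to $(u_k,\chi_k)$ for some $k$. Scaling back,
$\partial\{u>0\}$ is a $C^{1,\alpha}$ graph near the origin, and
$u(x)=(x\cdot\nu_0)^++o(|x|)$. Since $u_k\to x_N^+$, we have $\nu_0=e_N$.
\end{proof}

\appendix

\section{Inequalities for $G$}

\begin{lema}\label{alg}
Assume \eqref{cond} and \eqref{normal}. For $|e|=1$ and $|p|\le L$, let
$$
X=A(p)-A(e),\qquad Y=(p\cdot e)A(p)-\big(G(|p|)+M\big)e .
$$
Then
\begin{enumerate}
\item $|X|+|Y|\le C|p-e|$ and $|Y-X|\le C|p-e|^2$;
\item $X\cdot(p-e)\ge c|p-e|^2$ and $X\cdot p-Y\cdot e\ge c|p-e|^2$;
\item for every $\kappa>0$ there is $C_\kappa=C_\kappa(N,g,L)$ such that
$$|Y-DA(e)(p-e)|\le\kappa|p-e|+C_\kappa|p-e|^2 .$$
\end{enumerate}
\end{lema}

\begin{proof}
By rotation invariance we may fix $e$. Let
$$
Q=G(|p|)-G(1)-A(e)\cdot(p-e).
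$$
We have
$$
|X|\le C|p-e|,\qquad c|p-e|^2\le Q\le C|p-e|^2 .
$$
For $p$ near $e$ this follows from Taylor's formula, since $G(|p|)$ is $C^2$ there
with positive definite Hessian. For the remaining $p$ it follows from compactness
and strict convexity.

By \eqref{normal}, $Q=G(|p|)+M-g(1)\,p\cdot e$. Since $A(e)=g(1)e$, this means
that
$$
Y=(p\cdot e)X-Qe .
$$
As $|p\cdot e-1|\le|p-e|$, (1) follows. By convexity, $X\cdot(p-e)\ge Q$. With
$p^\perp=p-(p\cdot e)e$ we also have
$$
X\cdot p-Y\cdot e=Q+X\cdot p^\perp=Q+A(p)\cdot p^\perp\ge Q,
$$
because $A(p)$ is a nonnegative multiple of $p$. This proves (2). Finally, (3)
follows from (1) and the differentiability of $A$ at $e$.
\end{proof}

\section{A Hopf lemma for $\L$}

This is the classical barrier argument, with an affine function in place of a
constant.

\begin{lema}\label{hopf}
Let $q=N\max\{1,g_0\}/\min\{1,\delta\}$, $0<\rho<1$ and $m>0$. Let $\ell$ be any
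affine function. Let $v$ be Lipschitz in $\overline{B_R(z)}$, with $\L v\le0$ and
$v\ge\ell$ in $B_R(z)$, and with $v\ge\ell+m$ in $B_{\rho R}(z)$. Then
$$
v(x)-\ell(x)\ge\rho^qm\Big(1-\frac{|x-z|}R\Big)\qquad\mbox{in }B_R(z).
$$
\end{lema}

\begin{proof}
By scaling, take $z=0$ and $R=1$. Only the annulus $V=\{\rho<|x|<1\}$ has to be
considered. Let $h=\rho^qm(|x|^{-q}-1)$. At each point of $V$ the eigenvalues of
$D^2h$ are $(q+1)t$, once, and $-t$, $N-1$ times, for some $t>0$. By \eqref{cond},
for $p\ne0$,
$$
\operatorname{tr}\big(DA(p)D^2h\big)\ge t\,\frac{g(|p|)}{|p|}
\Big((q+1)\min\{1,\delta\}-(N-1)\max\{1,g_0\}\Big)>0 .
$$
So $\L(\ell+h)>0$ wherever $\nabla(\ell+h)\ne0$. Since $\nabla h$ is injective,
this excludes at most one point. The field $A(\nabla(\ell+h))$ is bounded and
$N\ge2$, so a cutoff around that point shows that $\L(\ell+h)\ge0$ weakly in $V$.

On $\partial V$ we have $\ell+h\le v$. Testing both differential inequalities with
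$(\ell+h-v)^+$ and using the strict monotonicity of $A$, we get $\ell+h\le v$ in
$V$. As $|x|^{-q}-1\ge1-|x|$ in $V$, the lemma follows.
\end{proof}

\end{document}
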